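\documentclass[10pt,a4paper,reqno,twoside]{amsart}

\usepackage{amssymb}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ec}{{\mathcal{E}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Not}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[The defocusing fractional diffusive equation]{Large data solutions to the defocusing fractional diffusive equation beyond the energy-critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip14pt

\begin{abstract}
We prove global regularity, for data of any size, for the energy-critical defocusing problem
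\[ \begin{cases}
\partial_t^{1+\alpha} u -\Delta u + |u|^{p-1}u=0,& t>0,\ x\in\R^n,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\R^n,
\end{cases} \]
and for a range of energy-supercritical powers, for every $\alpha\in(0,1)$ and every $n\geq3$. Here $\partial_t^{1+\alpha}$ is the Caputo derivative. The range is $(p-1)d<4$, where $d=n-(n-2)\cos(\pi\alpha/2)-4/(1+\alpha)$. If $d<0$, the power may be replaced by the gradient of any semiconvex potential, with no restriction on its growth. This happens for every $\alpha$ in two dimensions, for $\alpha\leq5/8$ in three dimensions, and for small $\alpha$ in any dimension. The proof combines $L^1$ estimates for Mittag-Leffler kernels with a weighted estimate for $u_t$ which does not depend on the size of the nonlinearity.
\end{abstract}

\keywords{Semilinear fractional wave equation, Caputo derivative, Mittag-Leffler functions, energy-supercritical nonlinearity, large data global solutions}

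\subjclass[2020]{Primary 35R11; Secondary 35A01, 35B33, 35B45}

\maketitle

\section{Introduction}\label{sec:intro}

We study the Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
\partial_t^{1+\alpha} u -\Delta u + f(u)=0,\qquad t>0,\ x\in\R^n,\\
u(0,x)=u_0(x),\\
u_t(0,x)=u_1(x),
\end{cases}
\end{equation}
where $\alpha\in(0,1)$ and $u$ takes values in $\R^m$, $m\geq1$. The time derivative is the one of Caputo (see~\cite{KST}):
\[ \partial_t^{1+\alpha}u=J^{1-\alpha}u_{tt},\qquad J^\beta h(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}h(s)\,ds. \]
On the nonlinearity we assume that, for some $\kappa\geq1$,
\begin{equation}\label{eq:F}
f=\nabla F,\qquad F\in\mathcal C^2(\R^m),\qquad f(0)=0,\qquad D^2F\geq(1-\kappa)I.
\end{equation}
The model case is the defocusing power $f(u)=|u|^{p-1}u$, $p>1$, with real or complex $u$. Other examples are $(|u|^2-1)u$ and $ue^{|u|^2}$. If $m=1$, condition~\eqref{eq:F} only asks that $f\in\mathcal C^1$, $f(0)=0$, and that $f'$ is bounded from below.

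The question we address is whether regular data of arbitrary size give a solution which stays bounded on every finite time interval. The energy
\[ \int_{\R^n}\Bigl(\frac12|\nabla u|^2+F(u)\Bigr)dx \]
is subcritical for the power nonlinearity only if $(n-2)p<n+2$, and no comparison principle holds when $\alpha>0$. So the problem is, in appearance, the same as the supercritical problem for the defocusing wave equation, which corresponds to $\alpha=1$.

We show that the exponent $(n+2)/(n-2)$ is not the threshold for~\eqref{eq:CP}, however close $\alpha$ is to $1$. Let $n\geq2$ and
\begin{equation}\label{eq:d}
d=d(n,\alpha)=n-(n-2)\cos\frac{\pi\alpha}2-\frac4{1+\alpha}.
\end{equation}
If $d<0$, we answer the question in the affirmative for every $f$ as in~\eqref{eq:F}. If $d\geq0$, we do so for any growth $p$ with $(p-1)d<4$. Since $d<n-2$, this always includes the energy-critical power and an interval of supercritical ones. We do not decide the case $(p-1)d\geq4$, and we do not claim that our range is optimal (see Section~\ref{sec:open}).

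\subsection{Large data for defocusing heat, wave and fractional equations}

For the heat equation $u_t-\Delta u+f(u)=0$, the maximum principle, applied to $|u|^2$, gives global bounded solutions for every $f$ as in~\eqref{eq:F}.

For the wave equation $u_{tt}-\Delta u+|u|^{p-1}u=0$ the picture is very different. In dimension $n=3$, global regularity was proved by J\"orgens~\cite{Jo} for $p<5$, and by Struwe~\cite{St88} and Grillakis~\cite{Gr} for the critical power $p=5$; see~\cite{SS} for higher dimensions. Beyond this power the known regularity results are borderline ones, such as the logarithmically supercritical theorem of Tao~\cite{T07}; see also~\cite{St13} for exponential nonlinearities in the plane. Singularities do occur in the supercritical range. Tao~\cite{T16} constructed them for defocusing systems in dimension $n=3$, and Shao, Wei and Zhang~\cite{SWZ} for the complex-valued equation in dimension $n\geq4$, with large odd $p$.

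The linear fractional equation was studied by Y.~Fujita~\cite{Fu}. For semilinear problems, small data global solutions and blow-up for source terms like $|u|^p$ are treated in~\cite{HM,DEP,ZL}. In particular, D'Abbicco, Ebert and Picon~\cite{DEP} split the Mittag-Leffler multipliers into a damped oscillation and a superposition of stable kernels. From this they obtained $L^r-L^q$ estimates and two small data critical exponents. For large data, local well-posedness and continuation criteria are available, see~\cite{KY,AGKW19} and the recent papers~\cite{AGKW25,CCA}. We know of no result which gives global bounded solutions to~\eqref{eq:CP}, for large data, when $n\geq3$ and $p\geq(n+2)/(n-2)$.

The closest earlier work concerns quasilinear Volterra equations. For $\partial_t^{1+\alpha}u=\sigma(u_x)_x$, with $\sigma'$ between two positive constants, Gripenberg~\cite{Gri} obtained global strong solutions up to the order $3/2$. Engler treated several space dimensions in~\cite{En95}, and obtained smooth solutions in one dimension for orders less than $4/3$ in~\cite{En96}. To our knowledge, the idea of using a time multiplier of order larger than one, chosen so that a monotone term keeps its sign, goes back to these papers. Lemma~\ref{lem:convex} below is a version of it, and we claim no novelty for the unweighted case $a=0$ of Proposition~\ref{prop:ut}. Power weights are also a classical tool in regularity theory, see~\cite{Ko}. What is new here is their combination, which produces the cosine in~\eqref{eq:d}, and the passage from an estimate for $u_t$ to a pointwise estimate for $u$ (Proposition~\ref{prop:means}).

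\subsection{Results}

We assume that
\begin{equation}\label{eq:data}
u_0,\ \Delta u_0,\ u_1\in L^\infty(\R^n),
\end{equation}
and we measure the data by
\[ \Ec=\|u_0\|_{L^\infty}+\|\Delta u_0-f(u_0)\|_{L^\infty}+\|u_1\|_{L^\infty}. \]
No decay at infinity is required. By a \emph{global solution} we mean a continuous function, bounded on $[0,T]\times\R^n$ for every $T$, which satisfies the Duhamel formula~\eqref{eq:mild} below. If $F$ and the data are smooth, such a solution is classical (see Section~\ref{sec:smooth}).

Our first result needs no growth assumption.

\begin{theorem}\label{thm:any}
Let $n\geq2$ and $\alpha\in(0,1)$ be such that $d(n,\alpha)<0$. Assume~\eqref{eq:F} and~\eqref{eq:data}. Then~\eqref{eq:CP} has a unique global solution. Moreover, for any $T>0$,
\begin{equation}\label{eq:max}
\sup_{0\leq t\leq T}\|u(t,\cdot)\|_{L^\infty}\leq C\,\Ec,
\end{equation}
where $C$ depends only on $n,\alpha,\kappa$ and $T$.
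\end{theorem}

\begin{remark}
We may write
\[ d=(n-2)\Bigl(1-\cos\frac{\pi\alpha}2\Bigr)-2\,\frac{1-\alpha}{1+\alpha}, \]
which is increasing in $\alpha$. Hence Theorem~\ref{thm:any} applies in each of the following cases:
\begin{itemize}
\item $n=2$ and any $\alpha\in(0,1)$;
\item $n=3$ and $\alpha\leq5/8$;
\item $n=4$ and $\alpha\leq1/2$;
\item $n\leq9$ and $\alpha\leq1/3$;
\item any $n$, if $\pi^2(n-2)\,\alpha^2(1+\alpha)<16(1-\alpha)$.
\end{itemize}
The case $n=1$ follows from the case $n=2$, taking data which do not depend on $x_2$.
\end{remark}

\begin{remark}
Estimate~\eqref{eq:max} is a substitute for the maximum principle. It does not come from a comparison argument. Indeed, already for $f(u)=u$ and the constant data $u_0=1$, $u_1=0$, the solution $E_{1+\alpha,1}(-t^{1+\alpha})$ changes sign.
\end{remark}

In the remaining cases we allow polynomial growth.

\begin{theorem}\label{thm:power}
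Let $n\geq3$ and $\alpha\in(0,1)$ be such that $d=d(n,\alpha)\geq0$. Assume~\eqref{eq:F}, \eqref{eq:data}, and that
\begin{equation}\label{eq:growth}
|f(u)|\leq C_f\,(1+|u|^p),\qquad\text{for some $p>1$ with}\quad (p-1)\,d<4.
\end{equation}
Then~\eqref{eq:CP} has a unique global solution.
\end{theorem}

\begin{remark}
Let $n=3$. The quintic equation is globally well-posed for every $\alpha\in(0,1)$. Theorem~\ref{thm:power} also covers $p<41$ if $\alpha=2/3$, $p\leq13$ if $\alpha=3/4$, and $p\leq6.4$ if $\alpha=9/10$.
\end{remark}

\begin{remark}
As $\alpha\to0$ we have $d\to-2$, in any dimension, so every restriction on $f$ disappears, as for the heat equation. As $\alpha\to1$ we have $d\to n-2$, and $1+4/d$ tends to the energy-critical exponent of the wave equation. At $\alpha=1$ some restriction on $p$ is necessary if $n\geq4$, by~\cite{SWZ}. For instance, the nonlinearities which produce blow-up in~\cite{SWZ} for $n=4$ give global solutions to~\eqref{eq:CP} whenever $\alpha\leq1/2$.
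\end{remark}

\subsection{Discussion about the exponent in Theorem~\ref{thm:power}}

If $f(u)=|u|^{p-1}u$, the equation is invariant under
\[ u(t,x)\mapsto\mu^{\frac2{p-1}}\,u(\mu^{\frac2{1+\alpha}}t,\mu x),\qquad\mu>0. \]
The energy is left unchanged when $4/(p-1)=n-2$. On the other hand, the quantity
\begin{equation}\label{eq:quantity}
\sup_t\int_{\R^n}|u_t(t,x)|^2\,|x-x_0|^{-a}\,dx
\end{equation}
is left unchanged when $4/(p-1)=n-a-4/(1+\alpha)$. We will control a localized version of~\eqref{eq:quantity}, with the supremum in time replaced by any $L^q$ norm, $q<\infty$. The estimate is uniform in $x_0$, and holds for $a=0$ and for $0<a<(n-2)\cos(\pi\alpha/2)$. This explains~\eqref{eq:d}.

The bound on $a$ comes from a comparison of angles. We multiply the equation, in the Laplace variable $\lambda$, essentially by $-\lambda^\theta$, with $\theta$ slightly less than $2-\alpha$. The argument of this multiplier is close to $\mp\pi\alpha/2$ at high frequencies. The numerical range of $-\Delta$ in $L^2(|x|^{-a}dx)$ lies in a sector of half-angle $\arcsin(a/(n-2))$. Coercivity holds as long as the two angles add up to less than $\pi/2$.

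\subsection{Representation of the solution}

\begin{Not}
We put $\gamma=1+\alpha\in(1,2)$. We write $H_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$ for the heat kernel, and $\ast$ for the convolution in $x$. For $v,w\in\C^m$ we write $v\cdot w=\sum v_jw_j$.
\end{Not}

Let $E_{\gamma,\beta}(z)=\sum_{j\geq0}z^j/\Gamma(\gamma j+\beta)$ be the Mittag-Leffler function. As in~\cite{DEP}, we define
\[ G_\beta(t,\cdot)=\mathfrak F^{-1}\bigl(E_{\gamma,\beta}(-t^\gamma|\xi|^2)\bigr),\qquad K(t,\cdot)=t^\alpha\,G_\gamma(t,\cdot). \]
The power series gives $G_1(t)\ast u_0=u_0+\int_0^tK(s)\ast\Delta u_0\,ds$ and $tG_2(t)=\int_0^tG_1(s)\,ds$. Therefore the usual Duhamel formula for~\eqref{eq:CP} (see~\cite{KST,DEP}) takes the form
\begin{equation}\label{eq:mild}
u(t)=u_0+\int_0^tG_1(s)\ast u_1\,ds+\int_0^tK(t-s)\ast\bigl(\Delta u_0-f(u(s))\bigr)\,ds.
\end{equation}

The Laplace transform of $t^{\beta-1}E_{\gamma,\beta}(-t^\gamma|\xi|^2)$ is $\lambda^{\gamma-\beta}/(\lambda^\gamma+|\xi|^2)$. Moving the inversion contour onto the negative axis, one obtains the representation on which~\cite{DEP} is based (see~\cite[Theorem~1.1.3]{PS}). For $0<\beta\leq\gamma$ and $z>0$,
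\begin{equation}\label{eq:ML}
z^{\beta-1}E_{\gamma,\beta}(-z^\gamma)=\frac2\gamma\,\Re\bigl(\lambda_0^{1-\beta}e^{\lambda_0z}\bigr)+\int_0^\infty e^{-sz}\,\mu_\beta(s)\,ds,
\end{equation}
where $\lambda_0=e^{i\pi/\gamma}$ and
\[ \mu_\beta(s)=\frac{s^{\gamma-\beta}}\pi\,\frac{s^\gamma\sin(\pi\beta)+\sin(\pi(\beta-\gamma))}{s^{2\gamma}+2s^\gamma\cos(\pi\gamma)+1}. \]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Linear estimates}\label{sec:linear}

\subsection{Estimates for the kernels}

The next lemma follows the method of~\cite{DEP}, and most of it is contained there. Estimate~\eqref{eq:smoothing} relies on the cancellation which occurs in~\eqref{eq:ML} when $\beta=\gamma$. It says that the Duhamel term gains two derivatives in $L^\infty$, up to a logarithm.

\begin{lemma}\label{lem:kernels}
For any $t>0$,
\begin{equation}\label{eq:L1}
\|G_1(t)\|_{L^1}+\|G_\alpha(t)\|_{L^1}+\|G_\gamma(t)\|_{L^1}+t^\gamma\|\Delta G_\gamma(t)\|_{L^1}\leq C.
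\end{equation}
Moreover, $\partial_tK(t)=t^{\alpha-1}G_\alpha(t)$ and, for any $T>0$ and $s\in(0,1]$,
\begin{equation}\label{eq:smoothing}
\int_0^T\|K(t)-H_s\ast K(t)\|_{L^1}\,dt\leq C_T\,s\log(2/s).
\end{equation}
\end{lemma}

\begin{proof}
By scaling, it suffices to prove~\eqref{eq:L1} for $t=1$. Since $\gamma\in(1,2)$, we have $\Re\lambda_0<0$, and the denominator of $\mu_\beta$ is bounded from below by $c(1+s^\gamma)^2$. Hence $|\mu_\beta(s)|\leq Cs^{\gamma-\beta}$, and $|\mu_\gamma(s)|\leq Cs^\gamma$. By~\eqref{eq:ML}, for $z\geq1$ and $j\in\N$,
\[ \bigl|(z\partial_z)^jE_{\gamma,\beta}(-z^\gamma)\bigr|\leq C_j\,z^{-\gamma},\qquad\bigl|(z\partial_z)^jE_{\gamma,\gamma}(-z^\gamma)\bigr|\leq C_j\,z^{-2\gamma}. \]
We put $z=|\xi|^{2/\gamma}$ and recall that $E_{\gamma,\beta}$ is entire. It follows that $E_{\gamma,\beta}(-|\xi|^2)$, for $\beta=1,\alpha,\gamma$, and $|\xi|^2E_{\gamma,\gamma}(-|\xi|^2)$ are smooth functions whose derivatives of order $j$ are $O((1+|\xi|)^{-2-j})$. Integrating by parts $n+1$ times, the piece of such a symbol localized at $|\xi|\approx2^l$ has a kernel with $L^1$ norm $O(2^{-2l})$. Summing over $l\geq0$ we get~\eqref{eq:L1}.

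The formula for $\partial_tK$ follows from the power series. Finally, $\|h-H_s\ast h\|_{L^1}\leq\min\{2\|h\|_{L^1},s\|\Delta h\|_{L^1}\}$. So the integrand in~\eqref{eq:smoothing} is at most $C\min\{t^\alpha,s/t\}$, and it remains to split the integral at $t=s^{1/\gamma}$.
\end{proof}

\subsection{A weighted estimate for the Laplacian}

For $a\geq0$ and $V:\R^n\to\C^m$ we put
\[ \|V\|_a^2=\int_{\R^n}|V|^2\,|x|^{-a}\,dx,\qquad Q_a(V)=-\int_{\R^n}\Delta V\cdot\overline V\,|x|^{-a}\,dx. \]
The following inequality of Hardy type is elementary and presumably well known.

\begin{lemma}\label{lem:sector}
Assume that $V$, $\nabla V$ and $\Delta V$ are $O(e^{-|x|})$, uniformly on $\R^n$. Let $0<a<n-2$ and $\psi=\arcsin(a/(n-2))$, or let $a=\psi=0$. Then
\begin{equation}\label{eq:sector}
\Re Q_a(V)\geq\|\nabla V\|_a^2,\qquad|\Im Q_a(V)|\leq\tan\psi\,\Re Q_a(V).
\end{equation}
Moreover, for any $\eps>0$ there is $C_\eps$, independent of $V$, such that
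\begin{equation}\label{eq:lower}
\|V\|_a^2\leq\eps\|\nabla V\|_a^2+C_\eps\|V\|_0^2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $a>0$ and $V\not\equiv0$. Let $b=(n-2-a)/2>0$ and
\[ A=\|V\|_{a+2}^2,\qquad B=\|\nabla V\|_a^2,\qquad X=\int_{\R^n}\partial_rV\cdot\overline V\,|x|^{-a-1}\,dx, \]
where $\partial_r$ is the radial derivative. Integration by parts gives $Q_a(V)=B-aX$ and $\Re X=-bA$. Also, $|X|^2\leq AB$, that is, $B\geq b^2A+(\Im X)^2/A$. Therefore $\Re Q_a(V)=B+abA\geq B$, and
\[ \Re Q_a(V)\geq b(a+b)A+\frac{(\Im X)^2}A\geq2\sqrt{b(a+b)}\,|\Im X|=\frac{\sqrt{(n-2)^2-a^2}}a\,|\Im Q_a(V)|. \]
This proves~\eqref{eq:sector}. Splitting the integral at $|x|=r$ we find $\|V\|_a^2\leq r^2A+r^{-a}\|V\|_0^2$. Since $A\leq b^{-2}B$, we obtain~\eqref{eq:lower}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A priori estimates}\label{sec:apriori}

In this section $n\geq2$ and $\alpha\in(0,1)$ are arbitrary, and we only assume~\eqref{eq:F} and~\eqref{eq:data}.

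\subsection{The truncated problem}\label{sec:trunc}

To use the Laplace transform, we truncate the nonlinearity in a way that preserves convexity. Let $\Phi(y)=F(y)-F(0)+\kappa|y|^2/2$, so that $D^2\Phi\geq I$ and $\nabla\Phi(0)=0$. For $k>\|u_0\|_{L^\infty}$ we put $L=\max_{|y|\leq k}|\nabla\Phi(y)|$ and
\[ \Phi_k(y)=\min_{y'\in\R^m}\bigl\{\Phi(y')+L|y-y'|\bigr\},\qquad f_k(y)=\nabla\Phi_k(y)-\kappa y. \]
The function $\Phi_k$ is convex and $L$-Lipschitz. A minimizer $y'$ satisfies $|y'|\leq|\nabla\Phi(y')|\leq L$. Hence, for $|h|\leq1$,
\[ 0\leq\Phi_k(y+h)+\Phi_k(y-h)-2\Phi_k(y)\leq\Phi(y'+h)+\Phi(y'-h)-2\Phi(y')\leq C_k|h|^2. \]
So $\nabla\Phi_k$ exists, and it is bounded and Lipschitz continuous. We have $\Phi_k\leq\Phi$, with equality wherever $|\nabla\Phi|\leq L$, and at those points the two gradients coincide. Therefore $|\nabla\Phi_k|\leq|\nabla\Phi|$ everywhere, and
\begin{equation}\label{eq:fk}
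f_k(y)=f(y)\ \text{ if }|y|\leq k,\qquad y\cdot f_k(y)\geq-\kappa|y|^2,\qquad|f_k(y)|\leq|f(y)|+2\kappa|y|.
\end{equation}

Since $f_k$ is Lipschitz continuous, \eqref{eq:L1} and the contraction principle give a unique global solution to~\eqref{eq:mild} with $f_k$ in place of $f$. In the rest of this section, $u$ denotes this solution. By Lemma~\ref{lem:kernels},
\begin{equation}\label{eq:ut}
u_t(t)=G_1(t)\ast u_1+\int_0^t(t-s)^{\alpha-1}G_\alpha(t-s)\ast\bigl(\Delta u_0-f_k(u(s))\bigr)\,ds.
\end{equation}
We have $|f_k(y)|\leq L+\kappa|y|$ and $\int_0^\infty e^{-\delta_0t}\|K(t)\|_{L^1}dt\leq C\delta_0^{-\gamma}$. We choose $\delta_0\geq1$ with $C\kappa\delta_0^{-\gamma}\leq1/2$. Then~\eqref{eq:mild} and~\eqref{eq:ut} give
\begin{equation}\label{eq:exp}
\|u(t)\|_{L^\infty}+\|u_t(t)\|_{L^\infty}\leq C_k\,e^{\delta_0t},
\end{equation}
where $C_k$ depends on $k$, $F$ and the data, but $\delta_0$ depends only on $n,\alpha,\kappa$. We will use~\eqref{eq:exp} only to justify the computations. All the other constants in this section are independent of $k$, of the data, and of $F$ (for given $\kappa$).

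Let $w=u-u_0$, extended by zero for $t<0$, and let
\[ \Psi_x(y)=\Phi_k(u_0(x)+y)-\Phi_k(u_0(x))-\nabla\Phi_k(u_0(x))\cdot y,\qquad g(t,x)=\nabla\Psi_x(w(t,x)). \]
For each $x$, the function $\Psi_x$ is convex and nonnegative, and $\Psi_x(0)=0$. Moreover, $f_k(u)=f(u_0)+g-\kappa w$.

We denote by a hat the Laplace transform in time, evaluated at $\lambda=\delta+i\tau$, with $\delta>\delta_0$ and $\tau\in\R$. From~\eqref{eq:mild} we get
\begin{equation}\label{eq:laplace}
\lambda^\gamma\hat w-\Delta\hat w+\hat g=\kappa\hat w+\lambda^{\alpha-1}u_1+\lambda^{-1}\bigl(\Delta u_0-f(u_0)\bigr)
\end{equation}
in the sense of distributions on $\R^n$. In particular, $\hat w$ and $\Delta\hat w$ are bounded for each $\lambda$, and so is $\nabla\hat w$. Identity~\eqref{eq:laplace} also shows that, for $t>0$ and in the sense of distributions,
\begin{equation}\label{eq:z}
z_t=\Delta u-f_k(u),\qquad\text{where}\quad z=J^{1-\alpha}(u_t-u_1).
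\end{equation}

\subsection{An inequality for convex potentials}

\begin{lemma}\label{lem:convex}
Let $\Psi:\R^m\to[0,\infty)$ be convex, with $\Psi(0)=0$ and $\nabla\Psi$ Lipschitz continuous. Let $w:\R\to\R^m$ be locally Lipschitz, with $w=0$ for $t\leq0$ and $|w|+|w'|\leq Ce^{\delta_0t}$. Let $g=\nabla\Psi(w)$, $\delta>\delta_0$, $\theta\in(1,2)$ and $M\geq(2\delta)^\theta$. Then
\[ \Re\int_\R\bar\lambda\,\hat g\cdot\overline{\hat w}\,d\tau\geq0,\qquad\Re\int_\R(M-\lambda^\theta)\,\hat g\cdot\overline{\hat w}\,d\tau\geq0. \]
\end{lemma}

\begin{proof}
Both integrals converge absolutely, since $\lambda\hat g$ and $\lambda\hat w$ are square integrable in $\tau$. By Plancherel's theorem, the first one is
\[ 2\pi\int_0^\infty e^{-2\delta t}g\cdot w'\,dt=4\pi\delta\int_0^\infty e^{-2\delta t}\Psi(w)\,dt\geq0. \]
For the second one, we use the formula
\begin{equation}\label{eq:levy}
\lambda^\theta=\int_0^\infty(e^{-\lambda h}-1+\lambda h)\,d\nu(h),\qquad d\nu(h)=\frac{h^{-1-\theta}}{\Gamma(-\theta)}\,dh,
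\end{equation}
where $\nu$ is a positive measure because $\theta\in(1,2)$. Let $\Lambda=w\cdot g-\Psi(w)$. Then $\Lambda'=w\cdot g'$ almost everywhere and, by convexity,
\[ 0\leq\Lambda\leq w\cdot g,\qquad w(t)\cdot\bigl(g(t-h)-g(t)\bigr)\leq\Lambda(t-h)-\Lambda(t). \]
Therefore, for any $h>0$,
\begin{align*}
\frac1{2\pi}\int_\R(e^{-\lambda h}-1+\lambda h)\,\hat g\cdot\overline{\hat w}\,d\tau
&=\int_\R e^{-2\delta t}\,w(t)\cdot\bigl(g(t-h)-g(t)+hg'(t)\bigr)\,dt\\
&\leq\int_\R e^{-2\delta t}\bigl(\Lambda(t-h)-\Lambda(t)+h\Lambda'(t)\bigr)\,dt\\
&=(e^{-2\delta h}-1+2\delta h)\int_\R e^{-2\delta t}\Lambda\,dt.
\end{align*}
We integrate with respect to $\nu$. Fubini's theorem applies, since $\int|e^{-\lambda h}-1+\lambda h|\,d\nu\leq C|\lambda|^\theta$. Using~\eqref{eq:levy} on both sides, we find
\[ \frac1{2\pi}\int_\R\lambda^\theta\,\hat g\cdot\overline{\hat w}\,d\tau\leq(2\delta)^\theta\int_\R e^{-2\delta t}\Lambda\,dt\leq M\int_\R e^{-2\delta t}\,w\cdot g\,dt=\frac M{2\pi}\int_\R\hat g\cdot\overline{\hat w}\,d\tau. \qedhere \]
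\end{proof}

\subsection{Estimate for $u_t$}

Let $\zeta(x)=\exp(-\sqrt{1+|x|^2})$. We say that $a$ is \emph{admissible} if $a=0$ or $0<a<(n-2)\cos(\pi\alpha/2)$.

\begin{proposition}\label{prop:ut}
For any admissible $a$, any $q\in(2,\infty)$ and any $T>0$,
\[ \Bigl(\int_0^T\|\zeta u_t(t)\|_a^q\,dt\Bigr)^{1/q}\leq C\,\Ec, \]
where $C$ depends only on $n,\alpha,\kappa,a,q,T$.
\end{proposition}

\begin{proof}
Let $V=\zeta\hat w(\lambda)$, so that Lemma~\ref{lem:sector} applies to $V$. We have
\[ \zeta\Delta\hat w=\Delta V+2\zeta\nabla(\zeta^{-1})\cdot\nabla V+\zeta\Delta(\zeta^{-1})V, \]
and the last two terms have bounded coefficients. We multiply~\eqref{eq:laplace} by $\zeta\overline V|x|^{-a}$ and integrate. Since $|\lambda|\geq1$, we obtain
\begin{equation}\label{eq:basic}
\Bigl|\lambda^\gamma\|V\|_a^2+Q_a(V)+P_a(\lambda)\Bigr|\leq C\bigl(\|\nabla V\|_a+\|V\|_a+\Ec|\lambda|^{\alpha-1}\bigr)\|V\|_a,
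\end{equation}
with $C$ independent of $\delta$, where
\[ P_a(\lambda)=\int_{\R^n}\hat g\cdot\overline{\hat w}\,\zeta^2|x|^{-a}\,dx. \]
The weight $\zeta^2|x|^{-a}$ is integrable and does not depend on $\lambda$. By~\eqref{eq:exp}, $\lambda^2P_a(\lambda)$ is integrable in $\tau$. Applying Lemma~\ref{lem:convex} for each $x$, we get
\begin{equation}\label{eq:signs}
\int_\R\Re(\bar\lambda P_0)\,d\tau\geq0,\qquad\int_\R\Re\bigl((M-\lambda^\theta)P_a\bigr)\,d\tau\geq0,
\end{equation}
whenever $\theta\in(1,2)$ and $M\geq(2\delta)^\theta$.

\medskip

\emph{Step 1: the energy estimate.} We use~\eqref{eq:basic} with $a=0$, multiply by $\bar\lambda$ and take real parts. Since $\Re(\bar\lambda\lambda^\gamma)\geq\cos(\pi\alpha/2)|\lambda|^{2+\alpha}$ and $Q_0(V)=\|\nabla V\|_0^2$,
\begin{multline*}
\cos\frac{\pi\alpha}2\,|\lambda|^{2+\alpha}\|V\|_0^2+\delta\|\nabla V\|_0^2+\Re(\bar\lambda P_0)\\
\leq\|\nabla V\|_0^2+C|\lambda|^2\|V\|_0^2+C\Ec|\lambda|^\alpha\|V\|_0.
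\end{multline*}
We now fix $\delta>\delta_0$, depending only on $n,\alpha,\kappa$, such that $2C\leq\delta^\alpha\cos(\pi\alpha/2)$. By Young's inequality,
\[ c|\lambda|^{2+\alpha}\|V\|_0^2+\Re(\bar\lambda P_0)\leq C\Ec^2|\lambda|^{\alpha-2}. \]
The right-hand side is integrable in $\tau$, so~\eqref{eq:signs} gives
\begin{equation}\label{eq:energy}
\int_\R\|V\|_0^2\,d\tau\leq C\,\Ec^2.
\end{equation}

\medskip

\emph{Step 2: the multiplier.} Let $\psi$ be as in Lemma~\ref{lem:sector}. Since $a$ is admissible, $\psi<(1-\alpha)\pi/2$. So we may fix $\theta\in(1,2-\alpha)$ so close to $2-\alpha$ that
\begin{equation}\label{eq:theta}
\psi<(\theta-1)\frac\pi2,\qquad2-\alpha-\theta<\frac2q.
\end{equation}
As $\tau\to\pm\infty$, the argument of $-\lambda^\theta$ tends to $\mp(\pi-\theta\pi/2)$, and $\pi-\theta\pi/2+\psi<\pi/2$ by~\eqref{eq:theta}. Moreover, $\theta+\gamma\in(2,3)$, so that $\cos((\theta+\gamma)\pi/2)<0$. By~\eqref{eq:sector}, there are $c,\tau_0>0$ such that, for $|\tau|\geq\tau_0$,
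\[ \Re\bigl(-\lambda^\theta Q_a(V)\bigr)\geq c|\lambda|^\theta\Re Q_a(V),\qquad\Re(-\lambda^{\theta+\gamma})\geq c|\lambda|^{\theta+\gamma}. \]
For $|\tau|\leq\tau_0$ we have $|\lambda^\theta Q_a(V)|\leq C\Re Q_a(V)$. Hence, fixing a sufficiently large $M\geq(2\delta)^\theta$, the multiplier $\sigma(\lambda)=M-\lambda^\theta$ satisfies, for all $\tau\in\R$,
\[ \Re\bigl(\sigma Q_a(V)\bigr)\geq c|\lambda|^\theta\|\nabla V\|_a^2,\qquad\Re(\sigma\lambda^\gamma)\geq c|\lambda|^{\theta+\gamma}-C,\qquad|\sigma|\leq C|\lambda|^\theta. \]

\medskip

\emph{Step 3: the weighted estimate.} We multiply~\eqref{eq:basic} by $\sigma$ and take real parts. This gives
\begin{multline*}
c|\lambda|^{\theta+\gamma}\|V\|_a^2+c|\lambda|^\theta\|\nabla V\|_a^2+\Re(\sigma P_a)\\
\leq C|\lambda|^\theta\bigl(\|\nabla V\|_a+\|V\|_a+\Ec|\lambda|^{\alpha-1}\bigr)\|V\|_a.
\end{multline*}
We use Young's inequality and $|\lambda|^\theta\leq\eps|\lambda|^{\theta+\gamma}+C_\eps$. The right-hand side is then at most
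\[ \frac c2|\lambda|^{\theta+\gamma}\|V\|_a^2+\frac c2|\lambda|^\theta\|\nabla V\|_a^2+C\|V\|_a^2+C\Ec^2|\lambda|^{\theta+\alpha-3}. \]
Estimating $C\|V\|_a^2$ by~\eqref{eq:lower}, we arrive at
\[ \frac c2|\lambda|^{\theta+\gamma}\|V\|_a^2+\Re(\sigma P_a)\leq C\|V\|_0^2+C\Ec^2|\lambda|^{\theta+\alpha-3}. \]
Since $\theta+\alpha-3<-1$, we conclude from~\eqref{eq:signs} and~\eqref{eq:energy} that
\[ \int_\R|\lambda|^{\theta+\alpha-1}\,\|\lambda V\|_a^2\,d\tau\leq C\,\Ec^2. \]
Now $\lambda V$ is the Fourier transform in time of $e^{-\delta t}\zeta w_t$. So this function is bounded by $C\Ec$ in the Sobolev space of order $(\theta+\alpha-1)/2$ on $\R$, with values in the Hilbert space $L^2(|x|^{-a}dx)$. By~\eqref{eq:theta}, this order is larger than $1/2-1/q$, and the Sobolev embedding into $L^q(\R)$ concludes the proof.
\end{proof}

\subsection{Estimate for the Gaussian means of $u$}

Proposition~\ref{prop:ut} says that, at small scales, $u$ is nearly independent of time. For a stationary solution, $|u|^2$ would be subharmonic up to a lower order term, so its means would essentially increase with the radius. We show that this monotonicity survives with a controlled error.

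\begin{proposition}\label{prop:means}
Let $D>d(n,\alpha)$, $D\neq0$, and $T>0$. For any $t_0\in[0,T]$, $x_0\in\R^n$ and $s=2^{-j}$, $j\in\N$,
\[ \Bigl(\int_{\R^n}|u(t_0,x)|^2\,H_s(x-x_0)\,dx\Bigr)^{1/2}\leq C\,\Ec\,\bigl(1+s^{-D/4}\bigr), \]
where $C$ depends only on $n,\alpha,\kappa,D,T$.
\end{proposition}

\begin{proof}
By translation invariance we may take $x_0=0$. We may also assume $\Ec>0$, since otherwise $u=0$. We fix an admissible $a$, and $q>\max\{2,1/(1-\alpha)\}$, such that
\begin{equation}\label{eq:D}
n-a-\frac4\gamma\Bigl(1-\frac1q\Bigr)\leq D.
\end{equation}
This is possible because $D>d$. We write $[v]_s^2=\int|v|^2H_s\,dx$. For $s\in(0,1]$ we have $H_s\leq Cs^{(a-n)/2}\zeta^2|x|^{-a}$, so that
\begin{equation}\label{eq:gauss}
[v]_s\leq Cs^{(a-n)/4}\,\|\zeta v\|_a.
\end{equation}

Let $\rho\in(0,1]$, and put
\[ \ell=\rho^{1/\gamma},\qquad\eta=\Ec\,\rho^{(a-n)/4}\,\ell^{1-1/q}. \]
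By~\eqref{eq:D}, $\eta\leq\Ec\rho^{-D/4}$. Let $s\in[\rho/2,\rho]$ and $t\in[t_0,t_0+\ell]$. We apply Proposition~\ref{prop:ut} on $[0,T+1]$, together with~\eqref{eq:gauss} and H\"older's inequality. This gives
\begin{equation}\label{eq:osc}
\int_{t_0}^{t_0+\ell}[u_t]_s\,dt\leq C\eta,\qquad[z(t)-z(t_0)]_s\leq C\eta\,\ell^{-\alpha},
\end{equation}
where $z$ is as in~\eqref{eq:z}. For the second estimate we used that the $L^{q'}(\R)$ norm of $(t-\cdot)_+^{-\alpha}-(t_0-\cdot)_+^{-\alpha}$ is $C|t-t_0|^{1-\alpha-1/q}$.

We fix a real function $\varphi\in\mathcal C_c^\infty(0,1)$ with $\int\varphi^2=1$, and we define
\[ \phi(t)=\ell^{-1}\varphi^2\Bigl(\frac{t-t_0}\ell\Bigr),\qquad I(s)=\int_\R\phi(t)\,[u(t)]_s^2\,dt. \]
Then $\int\phi=1$, $\phi\leq C/\ell$ and $|\phi'|\leq C\ell^{-3/2}\sqrt\phi$. By the triangle inequality and~\eqref{eq:osc},
\begin{equation}\label{eq:compare}
\bigl|\sqrt{I(s)}-[u(t_0)]_s\bigr|\leq C\eta.
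\end{equation}

We have $\partial_sH_s=\Delta H_s$ and $\Delta|u|^2\geq2u\cdot\Delta u$. Using~\eqref{eq:z} and~\eqref{eq:fk}, and integrating by parts in $t$, we obtain
\begin{equation}\label{eq:Iprime}
I'(s)=\iint\phi\,|u|^2\Delta H_s\,dx\,dt\geq-2\iint(\phi'u+\phi u_t)\cdot\bigl(z-z(t_0)\bigr)H_s\,dx\,dt-2\kappa I(s).
\end{equation}
To justify~\eqref{eq:Iprime}, we first convolve~\eqref{eq:z} with a mollifier in $x$ and perform the computation for the mollified functions. We then pass to the limit by dominated convergence, since $u$, $u_t$, $z$ and $f_k(u)$ are bounded on the support of $\phi$.

By the Cauchy--Schwarz inequality and~\eqref{eq:osc},
\[ \int|\phi'|\,[u]_s\,dt\leq C\ell^{-1}\sqrt{I(s)},\qquad\int\phi\,[u_t]_s\,dt\leq C\ell^{-1}\eta. \]
Recalling that $\ell^{1+\alpha}=\rho$, we deduce from~\eqref{eq:osc} and~\eqref{eq:Iprime} that
\[ I'(s)\geq-C\rho^{-1}\eta\,\bigl(\sqrt{I(s)}+\eta\bigr)-2\kappa I(s). \]
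Hence the function $Y(s)=e^{\kappa s}\sqrt{I(s)+\eta^2}$ satisfies $Y'\geq-C\eta/\rho$ on $[\rho/2,\rho]$. Integrating, and using~\eqref{eq:compare}, we get
\begin{equation}\label{eq:step}
e^{\kappa\rho/2}\,[u(t_0)]_{\rho/2}\leq e^{\kappa\rho}\,[u(t_0)]_\rho+C\,\Ec\,\rho^{-D/4}.
\end{equation}
Finally, $[u(t_0)]_1\leq\|u_0\|_{L^\infty}+\int_0^T[u_t]_1\,dt\leq C\Ec$, by Proposition~\ref{prop:ut}. We add up~\eqref{eq:step} for $\rho=1,1/2,\ldots,2s$. Since $D\neq0$, the geometric sum is at most $C(1+s^{-D/4})$, and the proof is complete.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the global existence results}\label{sec:global}

Uniqueness follows from~\eqref{eq:mild}, \eqref{eq:L1} and Gronwall's lemma, because $f$ is locally Lipschitz.

For existence, we fix $T>0$, we denote by $u^k$ the solution to the truncated problem in Section~\ref{sec:trunc}, and we put
\[ S_k=\sup_{0\leq t\leq T}\|u^k(t,\cdot)\|_{L^\infty}, \]
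which is finite by~\eqref{eq:exp}. It suffices to bound $S_k$ independently of $k$. Indeed, if $k>S_k$, then $f_k(u^k)=f(u^k)$ by~\eqref{eq:fk}, so $u^k$ solves~\eqref{eq:mild} on $[0,T]$. By uniqueness, the solutions obtained for different $T$ agree.

\begin{proof}[Proof of Theorem~\ref{thm:any}]
Since $d<0$, we may apply Proposition~\ref{prop:means} with $D=d/2<0$. The function $u^k$ is continuous, so, letting $s\to0$, we get $|u^k(t_0,x_0)|\leq C\Ec$ for any $t_0\in[0,T]$ and $x_0\in\R^n$. Thus $S_k\leq C\Ec$, with $C$ depending only on $n,\alpha,\kappa,T$. This gives both the existence and~\eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
By~\eqref{eq:growth}, we may choose $D>d$ and $\mu>0$ such that
\begin{equation}\label{eq:mu}
p-1<\mu<\frac4D.
\end{equation}
In this proof, the constants may also depend on the data and on $C_f$, but not on $k$. We write $u^k=u^{\mathrm{lin}}-N$, where
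\[ N(t)=\int_0^tK(t-t')\ast f_k(u^k(t'))\,dt'. \]
By~\eqref{eq:mild} and~\eqref{eq:L1}, $u^{\mathrm{lin}}$ is bounded on $[0,T]\times\R^n$ and does not depend on $k$. For $s=2^{-j}$, we decompose
\[ u^k=H_s\ast u^k+\bigl(u^{\mathrm{lin}}-H_s\ast u^{\mathrm{lin}}\bigr)-\bigl(N-H_s\ast N\bigr). \]
By the Cauchy--Schwarz inequality and Proposition~\ref{prop:means}, the first term is bounded by $Cs^{-D/4}$. The second one is bounded by a constant. For the third one we use~\eqref{eq:smoothing} and the bound $|f_k(u^k)|\leq C(1+S_k^p)$, which follows from~\eqref{eq:fk} and~\eqref{eq:growth}. Therefore
\[ S_k\leq Cs^{-D/4}+C\,s\log(2/s)\,(1+S_k^p). \]
If $S_k\geq2$, we choose $s=2^{-j}$ with $S_k^{-\mu}/2<s\leq S_k^{-\mu}$, and we obtain
\[ S_k\leq C\,S_k^{\mu D/4}+C\,S_k^{p-\mu}\log S_k. \]
By~\eqref{eq:mu}, both exponents on the right-hand side are less than $1$. Hence $S_k$ is bounded independently of $k$.
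\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Concluding remarks}\label{sec:concluding}

In Sections~\ref{sec:smooth} and~\ref{sec:periodic}, $u$ is the solution given by Theorem~\ref{thm:any} or by Theorem~\ref{thm:power}.

\subsection{Classical solutions}\label{sec:smooth}

Assume that $F\in\mathcal C^\infty$, and that $u_0,u_1$ are bounded together with all their derivatives. We take difference quotients in $x$ in~\eqref{eq:mild}. By~\eqref{eq:L1} and Gronwall's lemma, we find inductively that all the spatial derivatives of $u$ are bounded on $[0,T]\times\R^n$. By~\eqref{eq:ut}, the same holds for $u_t$. Then $h=\Delta u-f(u)$ is continuously differentiable in $t$, and~\eqref{eq:z} gives $u_t=u_1+J^\alpha h$. Therefore
\[ u_{tt}=\frac{t^{\alpha-1}}{\Gamma(\alpha)}\,h(0)+J^\alpha h_t,\qquad J^{1-\alpha}u_{tt}=h, \]
and~\eqref{eq:CP} holds pointwise.

\subsection{Periodic and Dirichlet conditions}\label{sec:periodic}

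By uniqueness, periodic data give periodic solutions, so both theorems hold on flat tori. If $f$ is odd, the symmetry of odd data with respect to a hyperplane is preserved as well. By odd reflection, both theorems then hold in a rectangular box with homogeneous Dirichlet conditions, for $u_0\in H^1_0\cap L^\infty$ and $\Delta u_0,u_1\in L^\infty$.

\subsection{The remaining range}\label{sec:open}

Our results leave open the case $d>0$ and $p\geq1+4/d$. In three dimensions, this concerns only orders with $\alpha>5/8$ and powers strictly larger than $5$. Propositions~\ref{prop:ut} and~\ref{prop:means} remain valid there, since they need no growth assumption, but the bounds they provide are no longer subcritical. We have no example of blow-up for~\eqref{eq:CP} under assumption~\eqref{eq:F}, and the exponent $1+4/d$ may well be improved by multipliers which depend on $x$ and $\lambda$ in a less simple way than $(M-\lambda^\theta)|x|^{-a}$.

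\end{document}
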